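\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Li}{\mathrm{Li}_{3/2}}

\begin{document}
\begin{frontmatter}

\title{Coarse-Grained Order in Coupled Maps: Exact Persistence Laws for Arbitrary Delay and Asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of coupled logistic maps with delays up to four have suggested two universal persistence exponents, $3/8$ for antiferromagnetic and $2/7$ for ferromagnetic order, and no universal law under asymmetric coupling. We study these questions analytically for every delay. For the logistic lattice we prove, in explicit parameter windows, that the parity of the delay decides which period-two order is stable. We then solve the persistence problem for a delayed lattice of piecewise linear maps which models the motion of the domain walls. With symmetric coupling its exponent is $\frac{2}{\pi^2}\arccos^2(|m|/\sqrt2)-\frac18$, where $m$ is the imbalance between the two ordered phases. Antiferromagnetic order forces $m=0$ and gives $3/8$. For ferromagnetic order the exponent varies continuously with the initial distribution, and $0.285$ corresponds to $|m|\approx0.21$. With any asymmetry the persistence is $\exp[-(r+o(1))\sqrt t\,]$. We obtain $r$ in closed form, together with the crossover between the two laws. That these persistence laws also hold for the critical logistic lattice is a prediction and is not proved.
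\end{abstract}

\end{frontmatter}

\section{Introduction}

Phase transitions are classified by their exponents, and systems which share exponents are placed in one universality class. The same programme has been pursued far from equilibrium, where coupled map lattices (CML) \cite{kaneko84} are a standard testing ground. These lattices can order spontaneously. An early example is the zigzag pattern of coupled logistic maps, whose defects diffuse and annihilate \cite{kaneko89}.

A sensitive probe of ordering is the persistence $P(t)$, the fraction of sites whose coarse-grained state has never changed \cite{bms}. Gade and Sahasrabudhe found $P(t)\sim t^{-3/8}$ at the onset of zigzag order \cite{gs}. Rajvaidya, Deshmukh, Gade and Sahasrabudhe \cite{rdgs} simulated delays $\tau=0,\dots,4$ and made three observations.
\begin{enumerate}
\item[(i)] The order is ferromagnetic or antiferromagnetic according to the type of coupling and the parity of $\tau$.
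\item[(ii)] The wall density decays as $t^{-1/2}$ in both cases. Yet the persistence exponent is $0.375$ for antiferromagnetic order and $0.285\approx2/7$ for ferromagnetic order.
\item[(iii)] With asymmetric coupling the decay is faster, in two examples like $\exp(-rt^{0.5})$, but no uniform law is apparent.
\end{enumerate}
The value $2/7$ was put forward as a new universal exponent, and later work continues to speak of two classes \cite{wg}.

Exact results are available for the undelayed Ising chain at zero temperature. Derrida, Hakim and Pasquier found its persistence exponent, including the dependence on magnetization \cite{dhp}. Derrida and Zeitak found the probability of a long domain \cite{dz}. FitzGerald, Tribe and Zaboronski proved the Brownian versions of these results \cite{ftz}, and Dornic and Conte determined the full scaling function \cite{dc}. Square-root boundaries in the Brownian model are the subject of \cite{sqrt}. For the asymmetric chain, correlation and response functions were computed in \cite{godreche}.

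The persistence calculations rest on a Pfaffian structure, which needs ancestral lines that cannot cross. With a delay, the lines do cross. Convergence of crossing walks to a Brownian limit \cite{nrs,bmsv} is not enough either, since persistence is an event of vanishing probability which involves all time scales.

Here we prove a form of (i) for the logistic lattice with arbitrary delay and asymmetry. For (ii) and (iii) we introduce a delayed lattice with diffusing and annihilating walls, which is the picture of the critical point given in \cite{rdgs}. We prove that the exponent of \cite{dhp} survives every delay. This accounts for both values in (ii) within a single class. We also obtain the asymmetric law with its constant, which to our knowledge is new even without delay.

Section 2 defines the two lattices and Section 3 treats the spatial order. Section 4 deals with persistence for symmetric coupling and Section 5 with asymmetry. Section 6 compares the results with the simulations of \cite{rdgs}.

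\section{The Model}

Let $f(x)=\mu x(1-x)$. The \emph{logistic lattice} of \cite{rdgs} is
\begin{equation}\label{cml}
\begin{split}
x_i(t+1)={}&(1-\epsilon)f(x_i(t))+\left(\tfrac\epsilon2+D\right)g(x_{i-1}(t-\tau))\\
&+\left(\tfrac\epsilon2-D\right)g(x_{i+1}(t-\tau)),
\end{split}
\end{equation}
with $|D|\le\epsilon/2$. We take $i\in\mathbb Z$. For linear coupling $g(x)=x$ and we set $\chi=1$. For nonlinear coupling $g=f$ and we set $\chi=-1$. The spin $s_i(t)$ is the sign of $x_i(t)-x^*$, where $x^*=1-1/\mu$. Put
\[
\eta=\chi(-1)^\tau .
\]
The rule observed in \cite{rdgs} is that the order is ferromagnetic for $\eta=1$ and antiferromagnetic for $\eta=-1$. The wall density and the persistence are
\begin{align*}
d(t)&=\Prob[s_0(t)\ne\eta s_1(t)],\\
P(t)&=\Prob[s_0(u)=s_0(0)\text{ for all even }u\in[0,t]].
\end{align*}

In the \emph{band lattice} a site either continues its own alternation or adopts the phase dictated by a delayed neighbor. Independently for all $i$ and $t$,
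\begin{equation}\label{band}
s_i(t+1)=\begin{cases}
-s_i(t)&\text{with probability }1-\rho,\\
-\chi s_{i-1}(t-\tau)&\text{with probability }a,\\
-\chi s_{i+1}(t-\tau)&\text{with probability }b,
\end{cases}
\end{equation}
where $a,b>0$ and $\rho=a+b<1$. The signs are chosen so that the ordered states are those selected by Theorem 1 below. The difference $a-b$ plays the role of $D$.

This is also a deterministic chaotic CML, by the kind of construction used in \cite{gm}. Let $|x_i|$ evolve under the piecewise linear map of $[0,1]$ with three full branches of lengths $1-\rho,a,b$. Let the current branch select the line of \eqref{band} which updates the sign of $x_i$. Independent uniform initial moduli give exactly \eqref{band}.

The initial spins $s_i(-k)$, $0\le k\le\tau$, are independent, with means $m_k\in(-1,1)$ that do not depend on $i$. Three constants will appear:
\begin{align}
m&=\frac{m_0+\rho\sum_{k=1}^\tau(-1)^km_k}{1+\rho\tau}\ \text{ if }\eta=1,\qquad m=0\ \text{ if }\eta=-1,\label{m}\\
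v&=\frac{a-b}{1+\rho\tau},\label{v}\\
\Delta&=\frac{(1-\rho)v^2+a[v(\tau+1)-1]^2+b[v(\tau+1)+1]^2}{1+\rho\tau}.\label{delta}
\end{align}
They are the imbalance of the two phases, the drift, and the variance per unit time.

\section{Period-Two States and Spatial Ordering}

A \emph{period-two state of type} $e=\pm1$ is a solution of \eqref{cml} which equals $x_+$ where $e^i(-1)^t=1$ and equals $x_-<x_+$ elsewhere. Type $1$ is ferromagnetic and type $-1$ is antiferromagnetic. Such states are well known without delay \cite{kaneko89}, and odd--even effects of delay in networks are discussed in \cite{ak,sjk}. Define
\begin{align*}
\Gamma^2&=(\nu-3)(\nu+1),&\nu&=\mu-\epsilon(\mu-1)&&\text{(linear)},\\
\Gamma^2&=(\mu-1)^2-(\xi+1)^2,&\xi&=1/(1-2\epsilon)&&\text{(nonlinear)}.
\end{align*}

\begin{theorem}
Consider the logistic lattice with $3<\mu\le4$, $0<\epsilon<1/2$, and any $\tau$ and $D$.

(a) Suppose that $\Gamma$ is real and positive and that
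\begin{align}
(|\Gamma-1-\epsilon|+\epsilon)(\Gamma+1+2\epsilon)&<1&&\text{(linear)},\label{cl}\\
2\epsilon\max(\Gamma,\xi)+|\Gamma^2-\xi^2|/\xi&<1&&\text{(nonlinear)}.\label{cn}
\end{align}
Then the state of type $\eta$ exists and exponentially attracts all initial data uniformly close to it.

(b) If $(1-\epsilon)^2(\mu^2-2\mu-4)>1$, the state of type $-\eta$ is linearly unstable.

For $\mu=3.9$, (b) applies for all $\epsilon\le0.45$. Part (a) applies for $0.17\le\epsilon\le0.22$ (linear) and $0.15\le\epsilon\le0.18$ (nonlinear), and there $x_-<x^*<x_+$.
\end{theorem}

\begin{proof}
(a) In a state of type $\eta$, $x_{i\pm1}(t-\tau)$ equals $x_i(t)$ for linear coupling and $x_i(t+1)$ for nonlinear coupling.

In the linear case $x_\pm$ is therefore the two-cycle of $(1-\epsilon)f(x)+\epsilon x$. This is a rescaled logistic map with parameter $\nu$, whose slopes on the cycle are $-1\mp\Gamma$. Hence $(1-\epsilon)f'(x_\pm)=-1\mp\Gamma-\epsilon$.

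In the nonlinear case $x_\pm=(1-\epsilon)f(x_\mp)+\epsilon f(x_\pm)$. The difference of these equations gives $f'(x_+)+f'(x_-)=-2\xi$. Their sum, with $f=\mu/4-f'^2/(4\mu)$, then gives $f'(x_\pm)=-\xi\mp\Gamma$.

Let $\alpha=|f'(x_-)|$ and $\beta=|f'(x_+)|$. Suppose the deviations from $x_-$ and $x_+$ in the last $\tau+1$ time steps are at most $c_-$ and $c_+$. The neighbor weights are nonnegative and sum to $\epsilon$. So, to first order, the new deviations are bounded by $T(c_-,c_+)^{\mathsf T}$, where in the two cases
\[
T=\begin{pmatrix}0&(1-\epsilon)\beta+\epsilon\\(1-\epsilon)\alpha+\epsilon&0\end{pmatrix},\qquad
T=\begin{pmatrix}\epsilon\alpha&(1-\epsilon)\beta\\(1-\epsilon)\alpha&\epsilon\beta\end{pmatrix}.
\]
Conditions \eqref{cl} and \eqref{cn} say that $T$ has spectral radius below one. Then $T$ strictly reduces both entries of the positive vector $(I-T)^{-1}(1,1)^{\mathsf T}$. In the supremum norm with these weights, small deviations shrink by a fixed factor every $\tau+1$ steps.

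(b) For type $-\eta$ we have $g(x_{i\pm1}(t-\tau))=x_i(t+1)$ (linear) or $f(x_i(t))$ (nonlinear). In both cases \eqref{cml} reduces to $x_\pm=f(x_\mp)$, so $f'(x_+)f'(x_-)=4+2\mu-\mu^2$.

Take perturbations $e^{\mathrm ikj}\phi_{j\bmod2}(t)$ at site $j$. Two time steps act on the last $\tau+1$ values of $\phi$ through a matrix $W(z)$ which is polynomial in $z=\epsilon\cos k-2\mathrm iD\sin k$. As $k$ varies, $z$ traces an ellipse around $0$, or a segment through $0$. The maximum principle gives $\max_k\|W(z)^n\|\ge\|W(0)^n\|$. This grows exponentially, because $W(0)$ has the eigenvalue $(1-\epsilon)^2(4+2\mu-\mu^2)$.

Now let $\mu=3.9$. For (b), $3.41\times0.55^2>1$. In both windows $\Gamma$ decreases with $\epsilon$.

In the linear window $1.116<\Gamma^2<1.794$. The left side of \eqref{cl} is the larger of $(\Gamma-1)(\Gamma+1+2\epsilon)<0.34\times2.78<1$ and $(1+2\epsilon)^2-\Gamma^2<0.96$. A logistic two-cycle surrounds the fixed point, here $x^*$.

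In the nonlinear window $1.84<\Gamma^2<2.52$ and $10/7\le\xi\le25/16$. If $\Gamma\ge\xi$, the left side of \eqref{cn} is below $0.36\times1.59+0.48/1.42<1$. If $\Gamma<\xi$, it equals $2\xi-1-\Gamma^2/\xi<0.95$. Finally $f'(x_+)<f'(x^*)=-1.9<f'(x_-)$.
\end{proof}

\section{Persistence and Domain Walls}

In this section and the next we work with the band lattice. We write $c,C$ for positive constants which may change from line to line.

\begin{theorem}
For every delay and both types of coupling, $c\,t^{-1/2}\le d(t)\le C\,t^{-1/2}$ for large $t$. If $a=b$, then
\begin{equation}\label{theta}
P(t)=t^{-\theta(m)+o(1)},\qquad
\theta(m)=\frac2{\pi^2}\left[\arccos\frac{|m|}{\sqrt2}\right]^2-\frac18 .
\end{equation}
Thus the exponent is always $3/8$ for antiferromagnetic order. For ferromagnetic order it takes every value in $(0,3/8]$ as the initial means vary.
\end{theorem}

We cut time into blocks, each of which has a Brownian limit. Positive correlations between the blocks give a lower bound on $P(t)$. Confining their ancestral lines to disjoint regions makes them independent and gives a matching upper bound. A division into logarithmic blocks was used for random polynomials in \cite{dpsz}. Sections 4.1--4.3 hold for all $a,b$.

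\subsection{Ancestral walks}

Put $\sigma_i(t)=\eta^i(-1)^ts_i(t)$. All signs in \eqref{band} cancel, and $\sigma_i(t+1)$ is a copy of $\sigma_i(t)$, $\sigma_{i-1}(t-\tau)$ or $\sigma_{i+1}(t-\tau)$. We have $P=P_++P_-$, where $P_\pm(t)$ is the probability that $\sigma_0(u)=\pm1$ at all even $u\in[0,t]$.

The mean is $\E\sigma_i(t)=\eta^iM(t)$, where $M(-k)=(-1)^km_k$ and
\[
M(t+1)=(1-\rho)M(t)+\eta\rho M(t-\tau).
\]
By the triangle inequality, $\lambda=1-\rho+\eta\rho\lambda^{-\tau}$ has a root with $|\lambda|\ge1$ only if $\eta=1$, and that root is the simple root $\lambda=1$. For $\eta=1$ the sum $M(t)+\rho\sum_{k=1}^\tau M(t-k)$ is conserved. In both cases, therefore,
\begin{equation}\label{mean}
\E\sigma_i(t)\to m\quad\text{uniformly in }i .
\end{equation}
Reversing all spins if necessary, we assume $m\ge0$ and set $p=(1+m)/2$.

As in the voter model \cite{hl}, draw an arrow from each point $(i,t)$ to the point it copies. The arrows define coalescing walks backward in time, along which $\sigma$ is constant. By \eqref{v} and \eqref{delta}, the coordinate
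\[
y=(i-vt)/\sqrt\Delta
\]
of a walk has bounded independent steps of mean zero, with unit variance per unit time.

Let $\Lambda_u=\mathbb Z\times\{u-\tau,\dots,u\}$. The \emph{position at level $u$} of a walk is the first point it visits with time at most $u$. It lies in $\Lambda_u$ and is determined by arrows at times greater than $u$. The rest of the walk uses only arrows at times at most $u$.

\begin{lemma}
(a) Walks from $(i,t),(j,t')\in\Lambda_u$ have different positions at level $u-n$ with probability at most $C(1+|i-j|)/\sqrt n$.

(b) A given point of $\Lambda_{u-n}$ is the position at level $u-n$ of some walk from $\Lambda_u$ with probability at most $C/\sqrt n$.
\end{lemma}

\begin{proof}
(a) Run two independent walks, and call a time common if both visit it. At any level their times differ by at most $\tau$. With probability at least $(1-\rho)^\tau$, the later one reaches the time of the other by unit steps. So the waiting time for a common time has an exponential tail.

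The separation at successive common times is a symmetric random walk $Y_k$. Its steps have exponential tails and take the values $0,\pm1$ with positive probability. Let $q_k$ be the probability that $Y$, started at $0$, does not return within $k$ steps. Decomposing at the last zero gives
\[
1\ge q_k\sum_{l\le k}\Prob[Y_l=0],
\]
so $q_k\le C/\sqrt k$ by the local limit theorem. Started at $1$, $Y$ avoids $0$ for $k$ steps with probability at most $q_{k+1}/\Prob[Y_1=1]$.

Except with exponentially small probability, time $n$ contains at least $cn$ common times. This proves (a) for neighbors at equal times. A union bound over neighboring pairs gives it for $t=t'$. For $t\ne t'$, first wait for a common time.

(b) Start walks from the points of $\Lambda_u$ with $|i|\le N$. Apply (a) to the edges of a nearest-neighbor spanning tree of this box. The mean number of distinct positions at level $u-n$ is at most $1+CN/\sqrt n$. These positions include all occupied points with $|i|\le N-n$. Use translation invariance and let $N\to\infty$.
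\end{proof}

\subsection{The Brownian limit}

Take coalescing standard Brownian paths running backward to time $0$ from the points of $\mathbb R\times(0,\infty)$ \cite{finr}. These paths do not cross. Color each distinct endpoint $+$ with probability $p$ and $-$ otherwise, independently. Each starting point receives the color of its endpoint.

For a finite set $F$, let $H(F)$ be the probability that all its points are $+$. Thus $H(F)=\E\,p^{N(F)}$, where $N(F)$ counts the endpoints. Since $p\ge1/2$, the probability that all are $-$ is at most $H(F)$. For a general set $S$, let $H(S)$ be the infimum over finite $F\subset S$.

\emph{Rescaling by $n$} means $(y,t)\mapsto(y/\sqrt n,t/n)$. It may be preceded by a shift through an even number of sites, which preserves the law of $\sigma$.

\begin{lemma}
Suppose that a fixed number of lattice points, rescaled by $n\to\infty$, converge in $\mathbb R\times(0,\infty)$. Then their rescaled walks and their values of $\sigma$ converge jointly in law to the Brownian paths and their colors.
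\end{lemma}

\begin{proof}
For the paths we argue as in \cite{nrs}. Independent walks converge to independent Brownian motions, by Donsker's theorem and the law of large numbers for the step durations. Two walks cannot merge before they come within $\gamma\sqrt n$. Once they do, Lemma 1(a) shows that they merge within a further time $\gamma n$ with probability at least $1-C\sqrt\gamma$. Treat the finitely many mergers in turn, and let $n\to\infty$ and then $\gamma\to0$. The paths and their merging times converge.

Now stop the walks at level $\ell=\lfloor n^{1/4}\rfloor$. With probability tending to one, distinct positions are more than $2\ell$ apart. Their values of $\sigma$ then depend on disjoint sets of unused arrows and initial spins. These values are therefore conditionally independent, and their means tend to $m$ by \eqref{mean}.
\end{proof}

The field $\sigma$ can also be generated from independent uniform variables $U_{i,t}$. Set $\sigma_i(t+1)=1$ when $U_{i,t}$ is below the total weight of those of its three possible parents which equal $1$. Every spin is then an increasing function of the $-U_{i,t}$ and the initial values of $\sigma$. Increasing events of independent variables are positively correlated \cite{harris}. For finite sets $S_k$ this gives
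\begin{equation}\label{fkg}
\Prob\Big[\sigma=1\text{ on }\bigcup_kS_k\Big]\ge\prod_k\Prob[\sigma=1\text{ on }S_k].
\end{equation}
By Lemma 2 it follows that
\begin{equation}\label{fkgH}
H(S\cup S')\ge H(S)H(S').
\end{equation}

We take two results on the Brownian model from the literature. As $L,K\to\infty$,
\begin{align}
B(L)&:=H(\{0\}\times[1,L])=L^{-\theta(m)+o(1)},\label{B}\\
G(K)&:=H([0,K]\times\{1\})=e^{-\kappa K+o(K)},\qquad
\kappa=\frac{\Li(1-m^2)}{4\sqrt\pi},\label{G}
\end{align}
where $\Li(x)=\sum_{k\ge1}x^k/k^{3/2}$.

Equation \eqref{B} is the result of \cite{dhp} with Potts parameter $q=1/p$; see also \cite{ftz} and \cite[Theorem 1.1]{dc}. Each half-line contributes $\theta/2$. In \cite{ftz} it is formulated for the probability $B^\circ(T)$ that the origin stays $+$ up to time $T$ when $[-1,1]$ is initially $+$. The forms are equivalent, since positive correlations give $G(2)B^\circ(L-1)\le B(L)\le B^\circ(L)/B^\circ(1)$.

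Equation \eqref{G} is the result of \cite{dz}. The ratio $G(K)/p$ is the gap probability of coalescing Brownian motions, each retained with probability $1-p\le1/2$. Theorem 1 of \cite{ftz}, with the Gaussian density of variance $2$, gives its rate as $\sum_k(4p(1-p))^k/(2k\sqrt{4\pi k})=\kappa$.

Let $S^\delta$ be the closed $\delta$-neighborhood of $S$. At positive times the colors are separated by a locally finite family of annihilating Brownian walls. A wall which touches a fixed horizontal or vertical segment $S$ almost surely crosses it. So a segment of color $+$ lies at a positive distance from all walls, and for such segments
\begin{equation}\label{cont}
H(S^\delta)\to H(S)\quad\text{as }\delta\to0 .
\end{equation}
A finite covering and \eqref{fkgH} now show that $H>0$ on every compact subset of $\mathbb R\times(0,\infty)$.

\subsection{Absence of small islands}

Since the lattice walks cross, a small island of the wrong sign might sit inside a domain. Lemma 2 would not detect it, but it would destroy persistence. The next lemma excludes this. Related density and multiscale arguments appear in \cite{nrs,bmsv}.

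\begin{lemma}
Let $S\subset\mathbb R\times(0,\infty)$ be compact. Let $S_n$ be lattice sets which, rescaled by $n$, eventually lie in every neighborhood of $S$. Then for all small $\delta>0$,
\[
\liminf_{n\to\infty}\Prob[\sigma=1\text{ on }S_n]\ge H(S^\delta).
\]
\end{lemma}

\begin{proof}
Fix a small $h>0$ and choose $J$ with $hn/2<2^J\le hn$. For $0\le j\le J$, let $X_j$ be the set of pairs $(u,z)$ such that $u$ is a multiple of $2^j$, $z$ is the position at level $u$ of a walk from $\Lambda_{u+2^j}$, and the rescaled $z$ lies in $S^{\delta/2}$. There are at most $Cn/2^j$ relevant levels, with at most $C\sqrt n$ candidate points each. Lemma 1(b) gives
\[
\E|X_j|\le C(n/2^j)^{3/2}.
\]

Call $(u,z)\in X_j$ bad if the walk from $z$ changes $y$ by more than $(2^jn)^{1/4}$ within $2^{j+2}$ steps. This walk is independent of the event $(u,z)\in X_j$. By the maximal form of Hoeffding's inequality, the probability that some pair is bad is at most
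\[
\sum_{j\le J}C(n/2^j)^{3/2}e^{-c(n/2^j)^{1/2}}\le\psi(h),
\]
where $\psi$ does not depend on $n$ and $\psi(h)\to0$ as $h\to0$.

Suppose no pair is bad. Follow the walk from $(i,t)\in S_n$ through the levels $u_j=2^j(\lfloor t/2^j\rfloor-1)$. They satisfy $2^j\le t-u_j<2^{j+1}$, so it takes fewer than $2^{j+2}$ steps to go from $u_j$ to $u_{j+1}$. By induction on $j$, the position at level $u_j$ belongs to $X_j$. Indeed, the accumulated change in $y$ is at most
\[
C+\sum_{j\le J}(2^jn)^{1/4}\le Ch^{1/4}\sqrt n,
\]
and the change in time is at most $2hn+\tau$. For small $h$ this keeps the rescaled walk in $S^{\delta/2}$. Every point of $S_n$ therefore has the same $\sigma$ as some point of $X_J$.

Now form a net of the points $(i,u)$ whose rescaled images lie in $S^\delta$, with $u$ a multiple of $2^J$ and $i$ a multiple of $\lfloor\gamma\sqrt n\rfloor$. All these levels exceed $cn$. By Lemma 1(a), a point of $X_J$ fails to merge with the nearest net point of its level with probability at most $C\gamma$. Hence
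\[
\Prob[\sigma=1\text{ on }S_n]\ge\Prob[\sigma=1\text{ on the net}]-\psi(h)-C\gamma h^{-3/2}.
\]
The size of the net is bounded in $n$. Lemma 2, applied along convergent subsequences, shows that the first term on the right has lower limit at least $H(S^\delta)$. Let $\gamma\to0$ and then $h\to0$.
\end{proof}

For upper bounds we use the following observation. Given a finite set $F$ and a space-time region $\Omega$, let $A_\pm(F,\Omega)$ be the event that every walk from $F$ either leaves $\Omega$ or ends on an initial value $\pm1$. It depends only on the arrows and initial spins in $\Omega$, and it occurs whenever $\sigma=\pm1$ on $F$. So if the $\Omega_k$ are disjoint and the $F_k$ consist of points $(0,u)$ with even $u\in[0,t]$, then
\begin{equation}\label{ub}
P_\pm(t)\le\prod_k\Prob[A_\pm(F_k,\Omega_k)].
\end{equation}

\subsection{Proof of Theorem 2}

\emph{Wall density.} We have $d(t)=\Prob[\sigma_i(t)\ne\sigma_{i+1}(t)]$ for every $i$, so Lemma 1(a) gives the upper bound. Also $\lfloor\sqrt t\rfloor\,d(t)\ge\Prob[\sigma_0(t)\ne\sigma_{\lfloor\sqrt t\rfloor}(t)]$. The right side has a positive limit by Lemma 2.

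\emph{Lower bound on $P$.} Let $a=b$, so that $v=0$. Fix $L$ and put
\[
S_k=\{(0,u):u\text{ even},\ L^k<u\le L^{k+1}\}.
\]
Rescaled by $L^k$, these sets converge to $\{0\}\times[1,L]$. Each factor in \eqref{fkg} is positive. By Lemma 3 and \eqref{cont}, the factors have lower limit at least $B(L)$. Therefore
\[
\liminf_{t\to\infty}\frac{\ln P_+(t)}{\ln t}\ge\frac{\ln B(L)}{\ln L}.
\]
By \eqref{B}, the right side tends to $-\theta(m)$ as $L\to\infty$.

\emph{Upper bound on $P$.} Fix $R>0$ and put
\[
Q_k=\{(y,u):|y|\le RL^{k/2},\ u\le L^k\},\qquad\Omega_k=Q_{k+1}\setminus Q_k .
\]
Choose a finite $F\subset\{0\}\times[1,L]$, and sets $F_k\subset S_k$ of the same size whose rescaled images converge to $F$. In rescaled coordinates, $A_\pm(F_k,\Omega_k)$ implies one of three events. By Lemma 2 we may estimate them in the Brownian model.

\begin{enumerate}
\item Some path reaches $|y|\ge R\sqrt L$. Start two extra paths from $(\pm R\sqrt L/2,L)$. Unless one of them moves a distance $R\sqrt L/2$, they enclose all paths from $F$ and prevent this. The probability is at most $4e^{-R^2/8}$.

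\item Some path has $|y|\ge2R$ at time $1$ and goes on to reach $|y|\le R$. Comparison with the paths from $(\pm2R,1)$ bounds the probability by $2e^{-R^2/2}$.

\item Every path with $|y|>2R$ at time $1$ has color $\pm$. Let $Z$ be the set of points reached at time $1$, and $Z'$ the part with $|y|>2R$. By the Markov property and \eqref{fkgH}, the probability is at most
\[
\E H(Z')\le\frac{\E H(Z)}{G(4R)}=\frac{H(F)}{G(4R)}.
\]
\end{enumerate}

Insert these bounds in \eqref{ub} and take the infimum over $F$:
\[
\limsup_{t\to\infty}\frac{\ln P_\pm(t)}{\ln t}\le\frac1{\ln L}\ln\left[\frac{B(L)}{G(4R)}+6e^{-R^2/8}\right].
\]
Choose $R=(\ln L)^{3/4}$. Then $G(4R)=L^{-o(1)}$ by \eqref{G}, while $e^{-R^2/8}$ decays faster than any power of $L$. The right side tends to $-\theta(m)$. \qed

\section{The System with Asymmetric Coupling}

For $a\ne b$ the domains drift past each site. At time $t$ their length is of order $\sqrt t$. They pass in a time of order $\sqrt t$, but need a time of order $t$ to change. A site thus scans an almost frozen pattern, and \eqref{G} takes the place of \eqref{B}.

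\begin{theorem}
For every delay, both types of coupling and any $a\ne b$,
\begin{equation}\label{r}
\lim_{t\to\infty}\frac{-\ln P(t)}{\sqrt t}=r,\qquad r=\frac{|v|}{2\sqrt{\pi\Delta}}\,\Li(1-m^2).
\end{equation}
For antiferromagnetic order, $r=\zeta(3/2)|v|/(2\sqrt{\pi\Delta})$.
\end{theorem}

\begin{proof}
By reflection assume $v<0$, and put $w=|v|/\sqrt\Delta$. Site $0$ has coordinate $y=wu$ at time $u$, and $r=2w\kappa$. Fix $K$ and define
\[
t_k=\left(\frac{kK}{2w}\right)^2,\qquad S_k=\{(0,u):u\text{ even},\ t_k<u\le t_{k+1}\}.
\]
As $k\to\infty$,
\[
\frac{w(t_{k+1}-t_k)}{\sqrt{t_k}}=K\,\frac{2k+1}{2k}\to K,\qquad\frac{t_{k+1}}{t_k}\to1 .
\]
So $S_k$, shifted and rescaled by $t_k$, converges to $[0,K]\times\{1\}$. There are $2w\sqrt t/K+O(1)$ blocks up to time $t$. From \eqref{fkg}, Lemma 3 and \eqref{cont},
\[
\liminf_{t\to\infty}\frac{\ln P_+(t)}{\sqrt t}\ge\frac{2w}K\ln G(K).
\]
The right side tends to $-2w\kappa$ as $K\to\infty$.

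For the upper bound take the disjoint strips $\Omega_k=\{wt_k<y\le wt_{k+1}\}$. Let $F\subset[R,K-R]\times\{1\}$ be finite, and choose $F_k\subset S_k$ converging to $F$ as before. In the limit, $A_\pm(F_k,\Omega_k)$ requires that all of $F$ has color $\pm$, or that some path reaches $y=0$ or $y=K$. Comparison with the paths from $(R,1)$ and $(K-R,1)$ bounds the latter probability by $2e^{-R^2/2}$. Use \eqref{ub} and take the infimum over $F$:
\[
\limsup_{t\to\infty}\frac{\ln P_\pm(t)}{\sqrt t}\le\frac{2w}K\ln\left[G(K-2R)+2e^{-R^2/2}\right].
\]
With $R=K^{3/4}$, this also tends to $-2w\kappa$.
\end{proof}

For weak asymmetry both laws are seen, one after the other.

\begin{theorem}
Fix $\rho$, $\tau$, $\chi$ and the initial means. If $t\to\infty$ and $v\to0$, $v\ne0$, in any manner, then
\begin{equation}\label{cross}
-\ln P(t)=(1+o(1))\left[\theta(m)\ln\min\Big(t,\frac{\Delta}{v^2}\Big)+r\sqrt t\,\right].
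\end{equation}
\end{theorem}

\begin{proof}
For fixed $\rho$, the constants in Lemma 1 are uniform for $a$ near $b$, and $M(t)$ does not depend on $a-b$. Lemmas 2 and 3 therefore hold along sequences with $v\to0$. Put $\omega=\ln(1/w)$, $T_1=1/(\omega w^2)$ and $T_2=\omega/w^2$.

Up to time $\min(t,T_1)$, use the blocks and regions of Section 4.4. The rescaled displacement of site $0$ is at most $Lw\sqrt{T_1}\to0$, so the limiting segment is still vertical. These blocks contribute $(\theta(m)+o(1))\ln\min(t,T_1)$ to both bounds on $-\ln P$.

After time $T_2$, use the blocks and strips of Theorem 3. Their indices satisfy $k\ge2\sqrt\omega/K\to\infty$, so they contribute $(1+o(1))r\sqrt t+O(\sqrt\omega)$. The strips lie in $y\ge\omega/w$ and the earlier regions lie in $|y|\le R/(w\sqrt\omega)$. All regions are thus disjoint, as \eqref{ub} requires.

The remaining times matter only if $t>T_1$, and can be omitted from \eqref{ub}. For \eqref{fkg}, cover them by $O(\sqrt\omega)$ intervals of the form $[n,\min(2n,n+\sqrt n/w)]$. After a shift and rescaling by $n$, each lies in a fixed rectangle. By Lemma 3 each contributes a factor at least $c$. Finally, for $t>T_1$ the bracket in \eqref{cross} is at least $c\,\omega$. Errors $O(\sqrt\omega)$ are therefore negligible, including that of replacing $\ln T_1$ by $\ln w^{-2}$.
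\end{proof}

\section{Discussion}

The band lattice reproduces the persistence phenomena reported in \cite{rdgs}, for every delay. Its walls decay as $t^{-1/2}$ for both kinds of order. Its antiferromagnetic exponent is $3/8$, and its ferromagnetic exponent is smaller whenever $m\ne0$. Asymmetry gives a stretched exponential with index exactly $1/2$. All cases obey one set of laws, in which the microscopic details enter only through $m$ and $v^2/\Delta$.

The difference between the two exponents was found surprising in \cite{rdgs}, because reversing one sublattice maps an antiferromagnetic chain to a ferromagnetic one. But this reversal also changes the initial distribution. The two antiferromagnetic phases are exchanged by a shift in space, so homogeneous random initial data give them equal weight. The two ferromagnetic phases are exchanged by a shift in time, which the initial data need not respect.

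This symmetry argument applies to the logistic lattice as well. There, uniform initial values have mean spin $2/\mu-1\approx-0.49$ at $\mu=3.9$. That the initial data must be tuned to balance the two bands was noticed for two-dimensional logistic lattices by Lema\^itre and Chat\'e \cite{lc}.

Two limitations should be kept in mind. Theorem 1 concerns periodic states, and its stability windows lie above the critical coupling $\epsilon_c\approx0.11$, where the bands are chaotic. Theorems 2--4 concern the band lattice, and we have not proved that the critical logistic lattice shares its large-scale behavior. If it does, three predictions follow.
\begin{enumerate}
\item[(a)] The exponent and the late-time magnetization per site of a large ferromagnetic lattice satisfy
\[
|m|=\sqrt2\cos\left(\pi\sqrt{\theta/2+1/16}\right).
\]
The measured $\theta=0.285$ then requires $|m|\approx0.21$. This number is inferred from the exponent, so a direct measurement of $m$ would be an independent test.
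\item[(b)] The value $2/7$ is not universal. Changing the initial distribution moves the ferromagnetic exponent, up to a maximum of $3/8$ at balance. The antiferromagnetic exponent stays fixed.
\item[(c)] The asymmetric decay is universal. Once the drift and variance of a single wall are measured, together with $m$, \eqref{r} gives the rate with no free parameter. By \eqref{cross}, fits at times near $\Delta/v^2$ will appear to depend on delay and asymmetry.
\end{enumerate}

\end{document}
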